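\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathsf W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\osc}{osc}
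\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\title[Removing the ultraviolet cutoff]{Removing the Ultraviolet Cutoff in Mean Curvature Flow with Thermal Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kawasaki--Ohta equation describes a graph that moves by mean curvature under thermal noise of intensity $\varepsilon$. It is supercritical in every dimension, and its solution theory requires an ultraviolet cutoff $K$. We study the limit $K\to\infty$. For $d\geq2$ we treat the subcritical range $\varepsilon K^d\leq K^{-\kappa}$, with $\kappa>0$ arbitrarily small. With probability tending to one, a classical solution exists on any given time interval. It converges in $C^1$ to mean curvature flow, and its fluctuations converge to the linearized equation with space--time white noise. For $d=1$ we find every possible limit. Curve shortening flow appears exactly when $\varepsilon K\to0$, and a different deterministic flow appears when $\varepsilon K$ tends to a positive number. At fixed $\varepsilon$ the interface flattens instantly and moves as a Brownian motion. No choice of the bare parameters gives a limit that is both random and curved. In higher dimensions the main step is an induction between tilted flat solutions and the linear response. For curves it is the strict monotonicity produced by the Stratonovich noise.
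\end{abstract}

\maketitle

\section{Introduction}

An interface at positive temperature is smoothed by surface tension and roughened by thermal agitation. Kawasaki and Ohta \cite{KO} proposed an equation that contains both effects; see \cite{KK} for its derivation for graphs. The equation is driven by space--time white noise, and its coefficients are nonlinear functions of the slope. The slope is only a distribution, even for the linearized equation, so one keeps finitely many modes of the noise. Wu and Zhang \cite{WZ} recently constructed energy martingale solutions of this regularized equation in dimensions $d\geq2$. They present their result as the first step towards macroscopic limits in which the regularization is removed. In this paper we establish such limits.

Let $\T^d=\R^d/\mathbb Z^d$ and $H(p)=(1+|p|^2)^{1/2}$. The equation is
\begin{equation}\label{KO}
 du=H(\nabla u)\,\nabla\cdot\Big(\frac{\nabla u}{H(\nabla u)}\Big)dt
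 +\sqrt\varepsilon\,G(\nabla u)\circ dW_K,\qquad G:=H^{1/2}.
\end{equation}
Here $W$ is a cylindrical Wiener process on $L^2(\T^d)$ and $W_K=\Pi_KW$, where $\Pi_K$ projects onto the Fourier modes $|k|_\infty\leq K$. We let $K\to\infty$ and allow $\varepsilon=\varepsilon_K>0$ to depend on $K$. The behavior of \eqref{KO} is governed by
\[
 \lambda:=\frac{\varepsilon L^d}{8},\qquad L:=2K+1.
\]
This is the coefficient of the Stratonovich-to-It\^o correction, denoted by the same letter in \cite{WZ}.

\subsection{Main results}

Put $a(p)=I-p\otimes p/H(p)^2$. For $u_0\in C^\infty(\T^d)$, let $\bar u$ be the global smooth solution \cite{EH} of the mean curvature flow $\partial_t\bar u=a(\nabla\bar u):D^2\bar u$ with datum $u_0$. The linearized equation with white noise is
\begin{equation}\label{Z}
 dZ=\big[a(\nabla\bar u):D^2Z+(a'(\nabla\bar u)\nabla Z):D^2\bar u\big]dt+G(\nabla\bar u)\,dW,
 \qquad Z(0)=0.
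\end{equation}

\begin{theorem}\label{thm-high}
Let $d\geq2$, $T>0$, $\kappa>0$ and $u_0\in C^\infty(\T^d)$. Suppose that $\lambda_K\leq K^{-\kappa}$. For large $K$ there is a stopping time $\tau_K\leq T$, with $\PP(\tau_K=T)\to1$, such that \eqref{KO} has a unique classical solution $u^K$ on $[0,\tau_K]$ with datum $u_0$. Moreover:
\begin{enumerate}
\item[(i)] For every $\delta>0$, with probability tending to one,
\[
 \sup_{t\leq T}\|u^K(t)-\bar u(t)\|_{C^1(\T^d)}\leq\sqrt{\lambda_K}\,K^\delta .
\]
\item[(ii)] There are deterministic functions $\bar u^K$, with $\sup_{t\leq T}\|\bar u^K-\bar u\|_{C^1}\leq C_\delta\lambda_KK^\delta$ for every $\delta>0$, such that for every $\beta>d/2$
\[
 \frac{u^K-\bar u^K}{\sqrt{\varepsilon_K}}\longrightarrow Z
 \quad\text{in probability in }L^2(0,T;H^{-\beta}(\T^d)).
\]
\end{enumerate}
\end{theorem}

Classical solutions are defined in Definition~\ref{def-classical}. If $\varepsilon_KK^{2d+\kappa}$ is bounded, the bound in (ii) allows us to replace $\bar u^K$ by $\bar u$.

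For curves we need no condition on the noise. We also let the bare surface tension $\gamma_K\geq0$ vary, since this is the natural way to attempt a renormalization:
\begin{equation}\label{KO1}
 du=\gamma_K\frac{u_{xx}}{1+u_x^2}\,dt+\sqrt{\varepsilon_K}\,G(u_x)\circ dW_K,\qquad x\in\T .
\end{equation}
For $u_0\in H^1(\T)$ this equation has a unique global solution $u^K$; see Subsection~\ref{sub-curves}.

\begin{theorem}\label{thm-curves}
There are a continuous function $(\theta,p)\mapsto\Phi_\theta(p)$ on $[0,1]\times\R$ and constants $\sigma_\theta\geq1$ with the following properties. Each $\Phi_\theta$ is odd and strictly increasing, $\Phi_0=\arctan$, $\sigma_0=1$, $\sigma_\theta>1$ for $\theta>0$, and
\begin{equation}\label{growth}
 |\Phi_\theta(p)-\theta\log p|\leq18\qquad\text{for }p\geq1 .
\end{equation}
Let $u_0\in H^1(\T)$ and $T>0$, and suppose that
\[
 c_K:=\gamma_K+\lambda_K\to c\in[0,\infty],\qquad\theta_K:=\lambda_K/c_K\to\theta\in[0,1].
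\]
\begin{enumerate}
\item[(i)] If $c<\infty$, then $\sup_{t\leq T}\E\|u^K(t)-u^*(t)\|_{L^2}^2\to0$, where $u^*\in L^\infty(0,T;H^1)$ is the unique weak solution of
\[
 \partial_tu^*=c\,\partial_x\Phi_\theta(\partial_xu^*),\qquad u^*(0)=u_0 .
\]
\item[(ii)] If $c=\infty$, then $\E\int_0^T\osc_\T u^K(t)\,dt\to0$. Moreover, $\varepsilon_K^{-1/2}\int_\T(u^K-u_0)\,dx$ converges in law in $C([0,T])$ to $\sigma_\theta B$, where $B$ is a standard Brownian motion.
\end{enumerate}
\end{theorem}

Every sequence of parameters has a subsequence to which Theorem~\ref{thm-curves} applies. Hence every limit of \eqref{KO1} is deterministic or flat. Taking $\gamma_K=1$ gives the following statement.

\begin{corollary}\label{cor}
Let $d=1$ in \eqref{KO}.
\begin{enumerate}
\item[(i)] The solutions converge to curve shortening flow for every smooth datum if and only if $\varepsilon_KK\to0$.
\item[(ii)] If $\lambda_K\to\lambda\in(0,\infty)$, the limit is a deterministic flow whose flux grows like $\lambda\log p$.
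\item[(iii)] If $\varepsilon>0$ is fixed, $u^K$ converges in law in $L^1(0,T;C(\T))$ to the flat interface $\int_\T u_0\,dx+\sqrt\varepsilon\,\sigma_1B_t$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $d\geq2$ we do not treat the case in which $\lambda_K$ decays more slowly than every power of $K$, or does not decay. We also do not prove that every energy martingale solution of \cite{WZ} agrees with the classical solution.
\end{remark}

\subsection{Background of the scaling}

Magnify the interface until the cutoff becomes the unit of length:
\begin{equation}\label{micro}
 h(s,y)=L\,u(s/L^2,y/L),\qquad \W(s,y)=L^{1-d/2}W_K(s/L^2,y/L).
\end{equation}
Slopes are unchanged, and $\W(1,y)$ has variance one. The function $h$ solves \eqref{KO} on the torus $\T_L^d$ of side $L$, with noise $\sqrt{8\lambda}\,G(\nabla h)\circ d\W$. Thus $\lambda$ is the temperature at the scale of the cutoff. In the linear approximation, the slope of $u$ fluctuates by $\sqrt\lambda$ and its curvature by $\sqrt\lambda\,K$.

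This gives three thresholds. The noise produces area at a rate of order $\varepsilon K^{d+2}$, so the area estimate of \cite{WZ} is uniform only when this quantity is bounded. The quadratic part of the drift is a product of a slope and a curvature. It has size $\varepsilon K^{d+1}$, and beyond this second threshold it diverges pointwise. At the third threshold, $\varepsilon K^d\sim1$, the slope fluctuations are no longer small. Theorem~\ref{thm-high} reaches the third threshold up to an arbitrarily small power of $K$. Corollary~\ref{cor} shows that, for curves, the limit does change there.

\subsection{Key ideas and technical comments}

For $d\geq2$ the drift is not in divergence form, and we know no invariant measure. We expand $h$ in powers of $\mu=\sqrt{8\lambda}$. The linearized equation has a random first-order term, and a direct estimate loses a power of $L$ at each order. We show that the true loss is smaller than every power. Let $p\cdot y+\phi(s,y,p)$ be the solution that starts from the plane of slope $p$. The argument combines three observations.
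\begin{enumerate}
\item The symmetry $h(y)\mapsto-h(-y)$ fixes every plane. Hence $\E\phi=0$ for all $p$.
\item The substitution $h=v+\phi(s,y,\nabla v)$ cancels the first-order term. What remains is multiplied by second derivatives of $v$, and inverting the heat operator on such terms costs only a logarithm.
\item By the second observation, bounds on $\phi$ up to order $n-1$ imply that the Malliavin derivative at order $n$ decays like the heat kernel. For $d\geq2$, the Poincar\'e inequality and the first observation then bound $\phi$ at order $n$.
\end{enumerate}
The truncated expansion solves the equation up to an error smaller than any prescribed power of $L$. An $L^2$ estimate would amplify this error exponentially in $L^2$. We use instead an $L^q$ estimate with $q=2L^2$, which plays the role of the maximum principle.

For curves, the It\^o equation is monotone in $L^2$. The It\^o correction exceeds the quadratic variation by the defect in a Cauchy--Schwarz inequality, and this defect is strictly positive. It forces the slopes of two solutions together even when there is no surface tension. The correction also supplies a flux of size $\log|u_x|$, which bounds the slope in $L\log L$ uniformly in $K$. From these two facts we construct the stationary slope as a function of the noise, and we compare general solutions with it.

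\subsection{Comments on the literature}

\textbf{Stochastic mean curvature flow.}
Solutions for graphs were constructed in \cite{ER} for curves, in \cite{HRR,DHR} for spatially constant normal noise, and in \cite{WZ} for thermal noise. The slope equation for curves belongs to the classes studied in \cite{DG,FG24}. Local solutions for hypersurfaces are obtained in \cite{XZ}. In all of these works the spatial covariance of the noise is fixed. Scaling limits of related interface models appear in \cite{GHM}, where a driven curve converges to the KPZ equation, and in \cite{FLS}, for a particle system. We know of no earlier result on the limit $K\to\infty$ in \eqref{KO}.

\textbf{Joint limits in fluctuating hydrodynamics.}
For conservative equations, large deviations, Gaussian fluctuations and higher-order expansions in joint limits are proved in \cite{FG23,DFG,CF,GWZ}. The typical condition is $\varepsilon K^{d+2}\to0$, as in the large deviation principle of \cite{DFG}. Triviality results for other singular equations are given in \cite{HRW,KLR}.

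\textbf{Origins of the methods.}
Describing a solution of a quasilinear equation through a parametrized family of solutions is the approach of \cite{OSSW}. An induction that bounds Malliavin derivatives and then applies a spectral gap inequality is due to \cite{LOTT}. Those papers concern subcritical equations at small scales, whereas we use the ideas at large scales. The use of correctors to gain regularity goes back to \cite{AL}. Symmetry removes the effective drift in the work \cite{BK} on random walks in dynamic environments. Theorem~\ref{thm-curves}(i) is a hydrodynamic limit in the spirit of \cite{FS}. The closest result is \cite{CDS}, which treats strongly monotone fluxes with additive noise and from which we take the piecewise use of correctors. Here the noise depends on the slope, the flux degenerates, and the surface tension may vanish.

\subsection{Structure of the paper}

Section~\ref{sec-ito} fixes the solution concepts. In Section~\ref{sec-exp} we estimate the expansion for $d\geq2$, and in Section~\ref{sec-stab} we prove Theorem~\ref{thm-high}. Section~\ref{sec-stat} constructs the stationary slopes for curves. Section~\ref{sec-lim} proves Theorem~\ref{thm-curves} and Corollary~\ref{cor}.

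\section{The It\^o formulation and solution concept}\label{sec-ito}

We write $\|\cdot\|$ for the norm of $L^2(\T^d)$. The real Fourier modes $e$ in the range of $\Pi_K$ satisfy $\sum_ee^2=L^d$ and $\sum_ee\nabla e=0$. As in \cite[Section~2]{WZ}, the It\^o form of \eqref{KO} is therefore
\begin{equation}\label{Ito}
 du=A(\nabla u):D^2u\,dt+\sqrt\varepsilon\,G(\nabla u)\,dW_K,
 \qquad A:=a+\lambda a_1,\quad a_1(p):=\frac{p\otimes p}{H(p)^3}.
\end{equation}

\subsection{Classical solutions}

Fix an integer $m>d/2+3$.

\begin{definition}\label{def-classical}
A classical solution on $[0,\tau]$, where $\tau$ is a stopping time, is an adapted process with paths in $C([0,\tau];H^m)\cap L^2(0,\tau;H^{m+1})$ that satisfies \eqref{Ito} in $H^{m-1}$.
\end{definition}

Given $R$, we modify $a$, $a_1$ and $G$ outside $\{|p|\leq R\}$ so that they are smooth and constant outside a compact set, with $a\geq\nu I$ for some $\nu>0$ and $a_1\geq0$.

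\begin{lemma}\label{lem-local}
If $\lambda$ is small enough, depending only on $R$, $m$ and $d$, then the modified equation has a unique maximal solution on an interval $[0,\tau^*)$. Almost surely on $\{\tau^*<\infty\}$,
\[
 \sup_{t<\tau^*}\|u\|_{H^m}^2+\int_0^{\tau^*}\|u\|_{H^{m+1}}^2\,dt=\infty .
\]
\end{lemma}

\begin{proof}
Write the drift as $A_0(u)u$ and the noise coefficient as $B_0(u)u+B_1(u)$, where
\[
 A_0(u)v=A(\nabla u):D^2v,\qquad
 (B_0(u)v)e=-\sqrt\varepsilon\,(1-\Delta)^{-1}\big[e\,G'(\nabla u)\cdot\nabla\Delta v\big].
\]
The expression $(1-\Delta)B_1(u)e$ involves only $\nabla u$ and $D^2u$. Let $\mathrm{HS}$ denote the Hilbert--Schmidt operators into $H^m$. Since $H^{m-2}$ is an algebra, the maps
\[
 A_0:H^m\to\mathcal L(H^{m+1},H^{m-1}),\qquad
 B_0:H^m\to\mathcal L(H^{m+1},\mathrm{HS}),\qquad
 B_1:H^m\to\mathrm{HS}
\]
are Lipschitz on bounded sets. Integration by parts and the Moser commutator inequality give
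\begin{equation}\label{garding}
\begin{aligned}
 2\langle A_0(u)v,v\rangle_{H^m}&\leq-c_0\|v\|_{H^{m+1}}^2+M\|v\|_{H^m}^2,\\
 \|B_0(u)v\|_{\mathrm{HS}}^2&\leq C_0\lambda\|v\|_{H^{m+1}}^2+M\|v\|_{H^m}^2 .
\end{aligned}
\end{equation}
Here $c_0,C_0>0$ depend only on $R,m,d$. The constant $M$ and the Lipschitz constants are bounded by polynomials in $K$ and in the $H^m$ norms of the arguments. For $C_0\lambda<c_0$, these Lipschitz and coercivity properties are the hypotheses of the local well-posedness theorem \cite[Theorem~3.3]{AV}, whose conclusion is the lemma.
\end{proof}

\subsection{Monotonicity for curves}\label{sub-curves}

Let $d=1$ and define
\[
 \Psi_0=\arctan,\qquad
 \Psi_1(p)=4\int_0^pG'(r)^2\,dr=\operatorname{arsinh}p-\frac p{H(p)},\qquad
 \Psi_\theta=(1-\theta)\Psi_0+\theta\Psi_1 .
\]
The It\^o drift of \eqref{KO1} is $\partial_x[\gamma_K\Psi_0(u_x)+\lambda_K\Psi_1(u_x)]$. In the time variable $c_Kt$, the equation becomes
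\begin{equation}\label{norm}
 du=\partial_x\Psi_\theta(u_x)\,dt+\sqrt{8\theta/L}\;G(u_x)\,dW_K
\end{equation}
with $\theta=\theta_K$. We also consider tilted solutions $u=px+w$ with $w$ periodic. A solution is an adapted process whose periodic part is continuous in $L^2$, belongs to $L^2(\Omega\times(0,T);H^1)$, and satisfies \eqref{norm} in $H^{-1}$.

For $b,b',p\in\R$ put
\begin{align*}
 \cQ_\theta(b,p)&:=(b-p)\Psi_\theta(b)-4\theta H(b),\\
 \cD_\theta(b,b')&:=(b-b')\big(\Psi_\theta(b)-\Psi_\theta(b')\big)-4\theta\big(G(b)-G(b')\big)^2\\
 &\phantom{:}=(1-\theta)(b-b')(\arctan b-\arctan b')+2\theta\int_{b'}^b\!\int_{b'}^b\big(G'(r)-G'(r')\big)^2dr\,dr'.
\end{align*}
The function $G'$ is not constant on any interval. Hence $\cD_\theta(b,b')>0$ whenever $b\neq b'$, for every $\theta\in[0,1]$. It\^o's formula \cite[Theorem~4.2.5]{PR} gives, for a solution $px+w$ and for two periodic solutions $u,u'$,
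\begin{align}
 \tfrac12\E\|w(t)\|^2+\E\int_0^t\!\!\int_\T\cQ_\theta(p+w_x,p)&=\tfrac12\|w(0)\|^2,\label{energy}\\
 \tfrac12\E\|u(t)-u'(t)\|^2+\E\int_0^t\!\!\int_\T\cD_\theta(u_x,u'_x)&=\tfrac12\|u(0)-u'(0)\|^2.\label{contraction}
\end{align}
The second identity, which holds for any common tilt, gives pathwise uniqueness. For existence, note that $\Psi_\theta$ and $G$ are Lipschitz and that $2\Psi_\theta'\geq8\theta G'^2$. The Fourier--Galerkin approximations therefore satisfy $\frac d{dt}\E\|w_x\|^2\leq C_K\E\int H(p+w_x)$. As in \cite{ER}, this bound replaces coercivity in the monotonicity method \cite[Chapter~4]{PR}.

We record some elementary inequalities, which are uniform in $\theta\in[0,1]$:
\begin{gather}
 0\leq\Psi_\theta'\leq1,\qquad|G(b)-G(b')|^2\leq|b-b'|,\qquad
 \big||\Psi_\theta(b)|-\theta\log H(b)\big|\leq2,\label{elem}\\
 H(b)+b\Psi_\theta(b)\leq C_R+12\,\cQ_\theta(b,p)\qquad\text{for }|p|\leq R.\label{coercive}
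\end{gather}
For the last one, observe that $|\Psi_\theta(b)|\geq\max(1,20\theta)$ for large $|b|$, and then $\cQ_\theta(b,p)\geq\frac14b\Psi_\theta(b)$. By \eqref{elem}, the left side of \eqref{coercive} controls both $\theta H\log H$ and $e^{|\Psi_\theta|}$.

\section{The expansion in dimensions two and higher}\label{sec-exp}

Let $d\geq2$. We use the variables \eqref{micro} on $Q=[0,TL^2]\times\T_L^d$, and we write
\[
 z=(s,y),\qquad\langle z-z'\rangle=1+|s-s'|^{1/2}+\operatorname{dist}(y,y').
\]
The noise $\W$ is the image of a cylindrical Wiener process on $L^2(\T_L^d)$ under the projection $\Pi$ onto frequencies in $[-\frac12,\frac12]^d$. With $A_\mu=a+\mu^2a_1/8$, equation \eqref{Ito} reads
\[
 \cN(h):=dh-A_\mu(\nabla h):D^2h\,ds-\mu G(\nabla h)\,d\W=0 .
\]
In this section $\mu$ is a formal variable.

We expand around a background $h_0$ of one of two kinds. The first is the rescaled flow $h_0=L\bar u(s/L^2,y/L)$, for which $|\nabla^jh_0|\leq C_jL^{1-j}$. The second is a plane $h_0=p\cdot y$, where $p$ ranges over a fixed ball containing all values of $\nabla\bar u$. In both cases let
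\[
 \mathcal L_0v:=dv-\big[a(\nabla h_0):D^2v+(a'(\nabla h_0)\nabla v):D^2h_0\big]ds .
\]

\subsection{Weighted classes and the linear estimate}

A \emph{field} is an adapted random function on $Q$, smooth in $y$, whose values lie in a sum of Wiener chaoses of order bounded independently of $L$. Let $\omega>0$ be a weight. We write $f\in\cB(\omega)$ if, for every multi-index $\alpha$ and every $\delta>0$,
\[
 \|\partial^\alpha f(z)\|_{L^2(\Omega)}\leq C_{\alpha,\delta}\,L^\delta\,\omega(z),
\]
with constants independent of $L$. When $f$ depends on $p$, the derivatives $\partial^\alpha$ are taken in both $y$ and $p$. We write $\cS(\omega)$ for the class of finite sums
\[
 f\,ds+\sum_\alpha f_\alpha\,d\partial^\alpha\W,\qquad f,f_\alpha\in\cB(\omega).
\]

Both classes are stable under differentiation. All $L^q(\Omega)$ norms with $2\leq q<\infty$ are equivalent on chaoses of bounded order \cite{Nua}, so
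\[
 \cB(\omega)\,\cB(\omega')\subset\cB(\omega\omega'),\qquad\cB(\omega)\,\cS(\omega')\subset\cS(\omega\omega').
\]
The covariation of elements of $\cS(\omega)$ and $\cS(\omega')$ lies in $\cS(\omega\omega')$, because every derivative of $\W$ has bounded variance per unit time. Finally, for a positive function $\ell$, we write $v\in\cV(\ell,\omega)$ if
\[
 \nabla^jv\in\cB(\ell^{2-j}\omega)\quad\text{for }j=0,1,2,\qquad\text{and}\qquad dv\in\cS(\omega).
\]
The rescaled flow belongs to $\cV(L,L^{-1})$.

\begin{lemma}\label{lem-linear}
\begin{enumerate}
\item[(a)] If $\mathcal L_0v\in\cS(L^{-1})$ and $v(0)=0$, then $v\in\cV(L,L^{-1})$.
\item[(b)] Let $z_0=(s_0,y_0)\in Q$ and $\ell=\langle\,\cdot-z_0\rangle$, and restrict to $s\geq s_0$. If $\mathcal L_0v\in\cS(\ell^{-d-2})$ and $v(s_0)\in\cB(\ell^{-d-2})$, then $v\in\cV(\ell,\ell^{-d-2})$. The bounds are uniform in $z_0$.
\end{enumerate}
\end{lemma}

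\begin{proof}
Let $\Gamma(z,z')$ be the Green function of $\mathcal L_0$. For the rescaled flow, it is a rescaling of the Green function of a fixed smooth operator on $[0,T]\times\T^d$. The Gaussian bounds \cite[Chapter~9]{Fri} give
\[
 |\nabla^j\Gamma(z,z')|\leq C_j\langle z-z'\rangle^{-d-j}\qquad\text{for }s-s'\geq1 .
\]
For $s-s'\leq1$ we move derivatives onto the source. Differentiating the equation gives a system with the same principal part. Hence $\nabla^j\!\int\Gamma f\,dy'=\sum_{i\leq j}\int\Gamma_{ij}\nabla^if\,dy'$, where each $\Gamma_{ij}$ is bounded by a Gaussian of variance $C(s-s')$ and bounded mass. For a plane, $\Gamma$ is a periodized Gaussian, and the same bounds hold for its derivatives in $p$.

Let $\omega$ be the weight of the source, and apply Duhamel's formula. We have $\omega(z')\leq C\langle z-z'\rangle^{d+2}\omega(z)$. By Minkowski's inequality and the It\^o isometry, the times $s-s'\leq1$ contribute at most $CL^\delta\omega(z)$ to any derivative of $v$.

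For the remaining times, fix $j\in\{0,1,2\}$ and put $F(z')=\langle z-z'\rangle^{-d-j}\omega(z')$. The covariance operator of $\partial^\alpha\W$ is bounded on $L^2(\T_L^d)$, uniformly in $L$. So the drift and the noise contribute at most
\[
 CL^\delta\big(\|F\|_{L^1(Q)}+\|F\|_{L^2(Q)}\big)\leq CL^\delta\big(\|F\|_{L^1(Q)}+\|F\|_{L^\infty(Q)}\big)
\]
to $\nabla^jv(z)$ and to each of its derivatives. A parabolic ball of radius $r$ has volume $O(r^{d+2})$. In case (a) the last bracket is therefore $O(L^{1-j}\log L)$. In case (b) we split $Q$ into the set where $\langle z-z'\rangle\geq\ell(z)/2$ and its complement, on which $\ell(z')\geq\ell(z)/2$. Each part contributes $O(\ell(z)^{-d-j}\log L)$. The same splitting at $s'=s_0$ handles the initial value.

The bound on $dv$ follows from the equation, since $D^2h_0\in\cB(L^{-1})$ and $\ell\leq CL$.
\end{proof}

\subsection{Formal solutions and a change of unknown}

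For a series $h=h_0+\sum_{n\geq1}\mu^nh_n$, we define functions of $\nabla h$ by Taylor expansion at $\nabla h_0$. The coefficient of $\mu^n$ in $\cN(h)$ is $\mathcal L_0h_n$ plus a polynomial expression in derivatives of $h_1,\dots,h_{n-1}$. Hence there is a unique series with $\cN(h)=0$ and $h_n(0)=0$ for $n\geq1$. Each $h_n$ is a field of chaos order at most $n$. For the planar background we denote this series by
\[
 p\cdot y+\phi(s,y,p),\qquad\phi=\sum_{n\geq1}\mu^n\phi_n .
\]

\begin{lemma}\label{lem-mean}
We have $\E\phi_n(s,y,p)=0$ for all $n$, $s$, $y$ and $p$.
\end{lemma}

\begin{proof}
By translation invariance, the expectation does not depend on $y$. The map
\[
 h(s,y)\mapsto-h(s,-y),\qquad\W(s,y)\mapsto-\W(s,-y)
\]
preserves the slope and reverses the sign of the Hessian. It therefore preserves the equation, the plane $p\cdot y$ and the law of the noise. So $\phi_n(s,y,p)$ and $-\phi_n(s,-y,p)$ have the same law.
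\end{proof}

For a series $v=h_0+\sum_{n\geq1}\mu^nv_n$ of fields with It\^o differentials, define
\[
 \cT v:=v+\phi(s,y,\nabla v),
\]
again by Taylor expansion in the last argument. Since $\phi$ has no constant term, $(\cT v)_n-v_n$ depends only on $v_1,\dots,v_{n-1}$. Thus $\cT$ is invertible, and so is its derivative $\cT'(v)\xi=\xi+\phi_p\cdot\nabla\xi$.

\begin{lemma}\label{lem-change}
For every such series,
\begin{equation}\label{change}
 \cN(\cT v)=dv-a(\nabla v):D^2v\,ds+\mathcal R(v).
\end{equation}
Every term in the expansion of $\mathcal R(v)$ has the following two properties.
\begin{enumerate}
\item[(R1)] It contains an explicit factor $\mu$ or a derivative of $\phi$.
\item[(R2)] It contains one of the factors $D^2v$, $\nabla^3v$ and $d\nabla v$.
\end{enumerate}
Its other factors are smooth functions of $\nabla h_0$, derivatives of positive order of the $v_j$, and derivatives of $\phi_j$ and $d\phi_j$ evaluated at $p=\nabla h_0$.
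\end{lemma}

\begin{proof}
Let $h=\cT v$ and $P=\nabla v$. Subscripts on $\phi$ denote partial derivatives, evaluated at $p=P$. Then
\[
 \nabla h=P+\phi_y+R_1,\qquad D^2h=D^2v+\phi_{yy}+R_2 .
\]
Here $R_1=D^2v\,\phi_p$, and $R_2$ is a sum of contractions of $\phi_{yp}\otimes D^2v$, of $\phi_{pp}\otimes D^2v\otimes D^2v$ and of $\phi_p\otimes\nabla^3v$.

Each coefficient of $\phi(s,y,P)$ is a finite sum of products of It\^o processes. The product rule therefore gives the It\^o--Wentzell formula
\[
 dh=dv+(d\phi)|_{p=P}+\phi_p\cdot dP+\tfrac12\phi_{pp}:d[P]+d[\phi_p,P].
\]
The equation for $\phi$ says that $(d\phi)|_{p=P}=A_\mu(P+\phi_y):\phi_{yy}\,ds+\mu G(P+\phi_y)\,d\W$. Hence \eqref{change} holds with
\begin{align*}
 \mathcal R(v)={}&\phi_p\cdot dP+\tfrac12\phi_{pp}:d[P]+d[\phi_p,P]
 -[A_\mu(\nabla h)-a(P)]:D^2v\,ds-A_\mu(\nabla h):R_2\,ds\\
 &-[A_\mu(\nabla h)-A_\mu(P+\phi_y)]:\phi_{yy}\,ds-\mu[G(\nabla h)-G(P+\phi_y)]\,d\W .
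\end{align*}
The two differences in the last line are multiples of $R_1$. Every term of the difference in the first line contains $\phi_y$, $R_1$ or $\mu^2$. This proves (R1) and (R2).
\end{proof}

\subsection{Estimates for all coefficients}

Let $(\mathrm A_n)$ be the statement that $\phi_j\in\cB(1)$ for $1\leq j\leq n$. By the equation for $\phi$, it implies $d\phi_j\in\cS(1)$ for the same $j$. The statement $(\mathrm A_0)$ is empty.

Let $h$ be the formal solution and $v=\cT^{-1}h$. For the planar background, $v=p\cdot y$.

\begin{lemma}\label{lem-slow}
Assume $(\mathrm A_n)$. Then for $1\leq j\leq n$ we have $v_j\in\cV(L,L^{-1})$, $h_j\in\cB(L)$, $\nabla h_j\in\cB(1)$ and $dh_j\in\cS(1)$.
\end{lemma}

\begin{proof}
Suppose that the claim for $v_i$ holds for $1\leq i<j$. For $0\leq i<j$, with $v_0=h_0$, we then have
\[
 \nabla v_i\in\cB(1),\qquad D^2v_i\in\cB(L^{-1}),\qquad d\nabla v_i\in\cS(L^{-1}).
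\]
By (R1), the coefficient of $\mu^j$ in $\mathcal R(v)$ involves only these $v_i$ and $\phi_1,\dots,\phi_j$. By (R2), it belongs to $\cS(L^{-1})$. The coefficient of $\mu^j$ in $dv-a(\nabla v):D^2v\,ds$ is $\mathcal L_0v_j$ plus terms that contain some $D^2v_i$ with $i<j$. Since $\cN(h)=0$, we get $\mathcal L_0v_j\in\cS(L^{-1})$.

Moreover $v_j(0)=0$, because $\phi$ vanishes at $s=0$. Lemma~\ref{lem-linear}(a) gives $v_j\in\cV(L,L^{-1})$. The bounds on $h_j$ follow from $h=\cT v$ and from the equation.
\end{proof}

We next estimate the response to a localized perturbation. Let $\mathsf k$ be the $L$-periodization of a fixed Schwartz function whose Fourier transform equals one on $[-\frac12,\frac12]^d$. For $z_0=(s_0,y_0)\in Q$, let $\psi^{z_0}=\sum_{n\geq1}\mu^n\psi_n^{z_0}$ vanish for $s<s_0$ and solve
\begin{equation}\label{response}
 \cN'(h)\psi=0\quad\text{for }s>s_0,\qquad\psi(s_0)=\mu\,G(\nabla h(s_0))\,\mathsf k(\cdot-y_0).
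\end{equation}
Here $\cN'(h)$ is the linearization of $\cN$ at $h$.

By the rules for differentiating It\^o integrals \cite[Section~1.3]{Nua}, the Malliavin derivative of $h$ at $z_0$ solves \eqref{response} with $\mathsf k$ replaced by the kernel of $\Pi$. Convolution with $\mathsf k$ leaves that kernel unchanged. So the Malliavin derivative is obtained by applying $\Pi$ to $\psi^{z_0}$ in the variable $y_0$. Since $\Pi$ is a contraction, the Gaussian Poincar\'e inequality gives
\begin{equation}\label{poincare}
 \Var\big(\mathcal F(h_n)\big)\leq\int_Q\E\,|\mathcal F(\psi_n^{z_0})|^2\,dz_0 .
\end{equation}
This holds whenever $\mathcal F$ is a point value of a derivative, or a spatial integral against a test function at a fixed time.

\begin{lemma}\label{lem-response}
Assume $(\mathrm A_{n-1})$. For both backgrounds, $\psi_n^{z_0}\in\cB(\langle\,\cdot-z_0\rangle^{-d})$ uniformly in $z_0$.
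\end{lemma}

\begin{proof}
Put $\ell=\langle\,\cdot-z_0\rangle$ and $\xi=\cT'(v)^{-1}\psi^{z_0}=\sum_{j\geq1}\mu^j\xi_j$. Apply \eqref{change} to $v+t\xi$ on $s\geq s_0$ and differentiate at $t=0$. This gives
\begin{equation}\label{xi}
 d\xi-\big[a(\nabla v):D^2\xi+(a'(\nabla v)\nabla\xi):D^2v\big]ds+\mathcal R'(v)\xi=0 .
\end{equation}
We show by induction that $\xi_j\in\cV(\ell,\ell^{-d-2})$ for $j\leq n$.

Take the coefficient of $\mu^j$ in \eqref{xi}. By (R1), it equals $\mathcal L_0\xi_j$ plus terms that are linear in $\xi_1,\dots,\xi_{j-1}$. Since $\xi$ has no constant term, these terms involve $\phi_i$ and $v_i$ only for $i\leq n-1$. Those factors are controlled by $(\mathrm A_{n-1})$ and Lemma~\ref{lem-slow}.

By (R2), each term is of one of two kinds. Either it contains $D^2\xi_i$, $\nabla^3\xi_i$ or $d\nabla\xi_i$, and then it lies in $\cS(\ell^{-d-2})$. Or it contains $\nabla\xi_i$ together with a coefficient of $D^2v$, $\nabla^3v$ or $d\nabla v$, and then it lies in $\cS(L^{-1}\ell^{-d-1})$. The second class is contained in the first, because $\ell\leq CL$.

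At time $s_0$ we have $\xi=\mu G(\nabla h)\,\mathsf k(\cdot-y_0)-\phi_p\cdot\nabla\xi$. The kernel $\mathsf k$ and its derivatives decay rapidly, so a separate induction gives $\xi_j(s_0)\in\cB(\ell^{-d-2})$. Lemma~\ref{lem-linear}(b) now shows that $\xi_j\in\cV(\ell,\ell^{-d-2})$.

Finally, $\psi^{z_0}=\xi+\phi_p\cdot\nabla\xi$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop-all}
The statement $(\mathrm A_n)$ holds for every $n$. Hence the conclusions of Lemmas~\ref{lem-slow} and~\ref{lem-response} hold at every order.
\end{proposition}

\begin{proof}
Assume $(\mathrm A_{n-1})$, and let $\partial^\alpha$ be a derivative in $(y,p)$. By Lemma~\ref{lem-mean}, $\partial^\alpha\phi_n$ has mean zero. Apply \eqref{poincare} and Lemma~\ref{lem-response} with the planar background:
\[
 \E|\partial^\alpha\phi_n(z)|^2\leq CL^{2\delta}\int_Q\langle z-z_0\rangle^{-2d}\,dz_0\leq CL^{2\delta}\log L .
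\]
The last inequality holds because $2d\geq d+2$. This proves $(\mathrm A_n)$.
\end{proof}

\section{Stability and fluctuations}\label{sec-stab}

\begin{proof}[Proof of Theorem~\ref{thm-high}]
From now on $\mu=\sqrt{8\lambda_K}$ is a number, and $h_0$ is the rescaled flow.

\medskip
\noindent\textit{Step 1. The approximate solution.}
For an integer $n$ to be chosen, let $h^{(n)}=\sum_{j=0}^n\mu^jh_j$ and $U(t,x)=L^{-1}h^{(n)}(L^2t,Lx)$. We claim that for every $\delta>0$, with probability tending to one,
\begin{equation}\label{good}
 L^{-1}|h_j|+\sum_{1\leq|\alpha|\leq m+2}|\partial^\alpha h_j|\leq L^\delta\quad\text{on }Q,\qquad1\leq j\leq n .
\end{equation}
Cover $Q$ by $O(L^{d+2})$ unit cubes. On each cube, apply the Sobolev inequality in space and the Burkholder--Davis--Gundy inequality in time. By Proposition~\ref{prop-all} and the equivalence of moments, the supremum of the left side of \eqref{good} over the cube has $L^q(\Omega)$ norm at most $C_qL^{\delta/2}$, for every $q$. Markov's inequality and a union bound prove the claim.

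Let $\tau_0$ be the first macroscopic time at which \eqref{good} fails with $\delta=\kappa/8$. For large $L$ we have $\mu L^{\kappa/8}\leq L^{-\kappa/4}$. Up to time $\tau_0$, therefore,
\[
 \|\nabla U-\nabla\bar u\|_\infty\leq1,\qquad\|D^2U\|_\infty\leq CL,\qquad\|U\|_{C^{m+2}}\leq CL^{m+1}.
\]
The Taylor coefficients of $\cN(h^{(n)})$ in $\mu$ vanish up to order $n$. By Taylor's formula, its drift, its noise coefficient and their first $m$ derivatives are $O((\mu L^{\kappa/8})^{n+1})$ up to $\tau_0$. Returning to macroscopic variables costs a power of $L$ that does not depend on $n$. Given $N$, we can thus choose $n$ so that, up to $\tau_0$ and for large $L$,
\begin{equation}\label{residual}
\begin{gathered}
 dU=[A(\nabla U):D^2U+r_1]\,dt+[\sqrt\varepsilon\,G(\nabla U)+r_2]\,dW_K,\\
 \|r_1\|_{C^m}+\|r_2\|_{C^m}\leq\mathfrak e:=\mu L^{-N}.
\end{gathered}
\end{equation}
In Steps 2 and 3, the constants $C$, including those in exponents, do not depend on $n$ or $N$.

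\medskip
\noindent\textit{Step 2. An $L^q$ estimate with large $q$.}
Apply Lemma~\ref{lem-local} with $R=\|\nabla\bar u\|_\infty+3$. Let $u$ be the resulting solution, put $w=u-U$, and let
\[
 \tau=T\wedge\tau_0\wedge\tau^*\wedge\inf\{t:\|w(t)\|_{H^m}\geq\mu L^{-d}\}.
\]
Before $\tau$ we have $|\nabla u|<R-1$, so the modification of the coefficients is inactive. The estimates below are first made up to a sequence of stopping times increasing to $\tau^*$, and then extended by Fatou's lemma.

The difference satisfies
\[
 dw=[\mathbf A:D^2w+\mathbf b\cdot\nabla w-r_1]\,dt+[\sqrt\varepsilon\,\mathbf g\cdot\nabla w-r_2]\,dW_K .
\]
Here $\mathbf A=A(\nabla u)\geq\nu I$, $|\nabla\mathbf A|+|\mathbf b|\leq CL$ and $|\mathbf g|\leq C$. Take $q=2L^2$. By It\^o's formula and integration by parts, the drift of $\int w^q\,dx$ is at most
\[
 \int\Big[-q(q-1)(\nu-C\lambda)w^{q-2}|\nabla w|^2+CLq|w|^{q-1}|\nabla w|
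 +q\mathfrak e|w|^{q-1}+q^2L^d\mathfrak e^2w^{q-2}\Big]dx .
\]
For large $K$ we have $C\lambda\leq\nu/2$. The first two terms are then bounded by $CL^2w^q\leq Cq\,w^q$. With $\mathfrak e'=L^{1+d/2}\mathfrak e$, Young's inequality bounds the last two by $3q(w^q+\mathfrak e'^{\,q})$. Gronwall's lemma gives $\E\int w(t\wedge\tau)^q\,dx\leq e^{CqT}\mathfrak e'^{\,q}$. Taking the power $2/q$ and using Jensen's inequality, we obtain
\begin{equation}\label{L2}
 \sup_{t\leq T}\E\|w(t\wedge\tau)\|^2\leq CL^{d+2}\mathfrak e^2 .
\end{equation}

\medskip
\noindent\textit{Step 3. Higher derivatives.}
In the notation of Lemma~\ref{lem-local}, the drift of $w$ is $A_0(u)w+(A_0(u)-A_0(U))U-r_1$. Its noise coefficient is
\[
 B_0(u)w+(B_0(u)-B_0(U))U+B_1(u)-B_1(U)-r_2\Pi_K .
\]
We use \eqref{garding}, the polynomial Lipschitz bounds, and then interpolation between $L^2$ and $H^{m+1}$. For large $K$, the drift of $\|w\|_{H^m}^2$ is at most
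\[
 -\tfrac{c_0}2\|w\|_{H^{m+1}}^2+L^C\big(\|w\|_{H^m}^2+\mathfrak e^2\big)
 \leq-\tfrac{c_0}4\|w\|_{H^{m+1}}^2+L^{C'}\big(\|w\|^2+\mathfrak e^2\big).
\]
Together with \eqref{L2}, this gives $\E\int_0^\tau\|w\|_{H^{m+1}}^2\,dt<\infty$. Hence $\tau<\tau^*$ almost surely, by Lemma~\ref{lem-local}. It also gives
\[
 \E\|w(\tau)\|_{H^m}^2\leq L^C\mu^2L^{-2N}.
\]
Choose $N$ with $2N>C+2d$. By Chebyshev's inequality and Step 1, $\PP(\tau=T)\to1$.

Set $\tau_K=\tau$ and $u^K=u$. Any other classical solution agrees with $u$ until its slope reaches $R$, by Lemma~\ref{lem-local}. By continuity it agrees with $u$ on $[0,\tau_K]$. On this interval we have
\begin{equation}\label{close}
 \|u^K-U\|_{H^m}\leq\mu L^{-d}=\sqrt\varepsilon\,L^{-d/2}.
\end{equation}
Statement (i) follows from \eqref{close} and \eqref{good}.

\medskip
\noindent\textit{Step 4. Fluctuations.}
Let $\bar u^K=\E U$. Since $\E h_1=0$, Proposition~\ref{prop-all} gives $\|\bar u^K-\bar u\|_{C^1}\leq C_\delta\mu^2L^\delta$.

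Write $u_j(t,x)=L^{-1}h_j(L^2t,Lx)$. Then $\mu u_1=\sqrt\varepsilon\,Z_K$, where $Z_K$ solves \eqref{Z} with $W_K$ in place of $W$. The solution operator of \eqref{Z} is bounded on $H^{-\beta}$, and the embedding $L^2\subset H^{-\beta}$ is Hilbert--Schmidt. Hence $\sup_t\E\|Z_K-Z\|_{H^{-\beta}}^2\to0$.

For $j\geq2$ and any Fourier mode $e$, inequality \eqref{poincare} and Lemma~\ref{lem-response} give
\[
 \Var\langle u_j(t),e\rangle\leq C\int_Q\Big(L^{\delta-1-d}\int_{\T_L^d}\langle(L^2t,y)-z_0\rangle^{-d}\,dy\Big)^2dz_0\leq CL^{3\delta-d},
\]
uniformly in $e$ and $t$. Since $\varepsilon=\mu^2L^{-d}$, summing over the modes yields
\[
 \varepsilon^{-1}\,\E\|\mu^j(u_j-\E u_j)\|_{H^{-\beta}}^2\leq C\mu^{2j-2}L^{3\delta}.
\]
This tends to zero if $3\delta<\kappa$. Together with \eqref{close}, it proves (ii).
\end{proof}

\section{Stationary slopes for curves}\label{sec-stat}

In this section $d=1$. We show that the slope of a tilted flat solution converges to a stationary state, and we use this state to define $\Phi_\theta$.

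\subsection{A common space for the noises}

Let $\mathbf B$ be an isonormal process over the real Hilbert space of functions $f\in L^2(\R\times[-\frac12,\frac12];\mathbb C)$ with $f(s,-k)=\overline{f(s,k)}$. Let $\mathcal F_s$ be generated by the functions supported in times up to $s$. For odd $L$, let $[k]_L$ be the point of $L^{-1}\mathbb Z$ nearest to $k$, and put $[k]_\infty=k$. Define
\[
 \W_L(s,y)=\mathbf B\big(\mathbf 1_{[0,s]}\,e^{2\pi i[k]_Ly}\big).
\]
For finite $L$ this has the law of the noise in \eqref{micro}. The spatial covariance of $\W_\infty$ is $\mathsf C(y)=\sin(\pi y)/(\pi y)$, and
\begin{equation}\label{noise-close}
 \E|\W_L(1,y)-\W_\infty(1,y)|^2\leq(\pi y/L)^2 .
\end{equation}

Translation in $s$ and multiplication by $e^{2\pi i[k]_Ly}$ are orthogonal maps. They induce commuting measure-preserving shifts $\vartheta_s$ and $U_y^L$ on random variables. The shift $U_y^L$ multiplies the kernel of the $n$th chaos by $\exp(2\pi iy\sum_j[k_j]_L)$. Its spectral projection $P_r^L$ onto $[-r,r]$ multiplies that kernel by the indicator of $\{|\sum_j[k_j]_L|\leq r\}$. By dominated convergence, as $L\to\infty$,
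\begin{equation}\label{strong}
 U_y^L\to U_y^\infty,\qquad P_r^L\to P_r^\infty\ \ (r>0),\qquad P_{r_L}^L\to\E\ \ \text{if }r_L\to0,
\end{equation}
strongly on $L^2(\Omega)$. The group $U_y:=U_y^\infty$ is ergodic.

For $g\in C_c^\infty(\R)$ write $g\star Y=\int g(y)U_yY\,dy$. We call a triple $(\eta,J,\Sigma)$ of $\mathcal F_0$-measurable variables \emph{stationary} if
\[
 \E\big[|\eta|\log H(\eta)+e^{|J|/2}+\Sigma^2\big]<\infty
\]
and, for all such $g$ and all $s>0$,
\begin{equation}\label{triple}
 \vartheta_s(g\star\eta)-g\star\eta=\int_0^s\vartheta_r(g''\star J)\,dr
 -\sqrt{8\theta}\int_\R g'(y)\int_0^s\vartheta_rU_y\Sigma\;d\W_\infty(r,y)\,dy .
\end{equation}

\begin{lemma}\label{lem-identity}
Every stationary triple satisfies $\E[(\eta-\E\eta)J]=4\theta\,\E\Sigma^2$.
\end{lemma}

\begin{proof}
The products of $\eta$ and $J$ below are integrable, because $bb'\leq b\log b+e^{b'}$ for $b,b'\geq0$. Apply It\^o's formula to a convex function of $\vartheta_s(g\star\eta)$ with bounded derivative. Take expectations, use that the law of this process does not depend on $s$, and let the function increase to $x^2/2$. The result is
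\[
 \int_\R R_g(y)\big(c_1(y)-c_2(y)\big)\,dy=0,
\]
where
\[
 R_g(y)=\int g'(y')g'(y'+y)\,dy',\quad c_1(y)=\E[\eta\,U_yJ],\quad c_2(y)=4\theta\,\mathsf C(y)\,\E[\Sigma\,U_y\Sigma].
\]
The same inequality shows that truncating $\eta$ changes $c_1$ by an amount that is small uniformly in $y$. Hence $c_1$ is bounded and continuous. By the mean ergodic theorem, its averages over large scales converge to $\E\eta\,\E J$. The function $c_2$ is continuous and tends to zero at infinity.

Take $g'=\chi_\delta-\chi_\ell$, where $\chi_r$ is an even mollifier at scale $r$. Then
\[
 R_g=\chi_\delta*\chi_\delta-2\chi_\delta*\chi_\ell+\chi_\ell*\chi_\ell .
\]
Letting $\ell\to\infty$ and then $\delta\to0$ gives $c_1(0)-c_2(0)=\E\eta\,\E J$.
\end{proof}

\subsection{Convergence to the stationary slope}

Consider the solution of \eqref{norm} that starts from $px$, and let $h$ be its periodic part in the variables \eqref{micro}. It solves
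\[
 dh=\partial_y\Psi_\theta(p+h_y)\,ds+\sqrt{8\theta}\,G(p+h_y)\,d\W_L,\qquad h(0)=0 .
\]
By uniqueness, $h(s,y+y')=U_{y'}^Lh(s,y)$. Hence $p+h_y(s,y)=\vartheta_sU_y^LX_s$ for an $\mathcal F_0$-measurable variable $X_s$ with $\E X_s=p$.

\begin{proposition}\label{prop-stat}
For $\theta\in[0,1]$ and $p\in\R$ there is a variable $\eta_{\theta,p}\in L^1(\Omega)$ with the following property. Let $L_n\to\infty$, $S_n\to\infty$, $\theta_n\to\theta$ and $p_n\to p$, and let $h^n,X^n$ correspond to $(L_n,\theta_n,p_n)$. Then
\begin{equation}\label{stat-conv}
 \frac1{S_n}\int_0^{S_n}\E|X_s^n-\eta_{\theta,p}|\,ds\to0,\qquad\frac1{S_n}\E\,h^n(S_n,0)^2\to0 .
\end{equation}
Moreover $\eta_{0,p}=p$, and for $\theta>0$ the triple $(\eta,\Psi_\theta(\eta),G(\eta))$ with $\eta=\eta_{\theta,p}$ is stationary.
\end{proposition}

\begin{proof}
Write $\av{\cdot}=S_n^{-1}\int_0^{S_n}\E(\cdot)\,ds$ and $\mathfrak h_n=(2S_n)^{-1}\E h^n(S_n,0)^2$. We omit the index $n$ on $X$, $\Psi$, $\cQ$ and $\cD$.

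\medskip
\noindent\textit{Step 1. Bounds.}
By \eqref{energy} and \eqref{coercive},
\begin{equation}\label{av-energy}
 \mathfrak h_n+\av{\cQ(X,p_n)}=0,\qquad\av{H(X)+X\Psi(X)}\leq C .
\end{equation}
If $\theta=0$, this gives $\mathfrak h_n+\av{(X-p_n)(\Psi(X)-\Psi(p_n))}\leq C\theta_n\to0$. For large $n$ the integrand dominates a multiple of $\min(|X-p_n|^2,|X-p_n|)$. So \eqref{stat-conv} holds with $\eta_{0,p}=p$.

Now let $\theta>0$. Then $\av{H(X)\log H(X)+e^{|\Psi(X)|}}\leq C$, and in particular $X$ is uniformly integrable. The same bound holds with $2S_n$ in place of $S_n$.

\medskip
\noindent\textit{Step 2. Weak limits.}
Along a subsequence, the averages over $s\in[0,S_n]$ of $X_s$, $\Psi(X_s)$ and $G(X_s)$ converge weakly in $L^1$, $L^2$ and $L^2$, respectively. Call the limits $\eta$, $J$ and $\Sigma$. We have $\E\eta=p$, and by convexity $\E[|\eta|\log H(\eta)+e^{|J|}]<\infty$.

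Test the equation for $h^n$ with $-g'$ between the times $s'$ and $s'+s$. Apply $\vartheta_{-s'}$ and average over $s'\in[0,S_n]$. Shifting the averaging interval by at most $s$ changes the three averages by $o(1)$ in their respective norms, by Step 1. By \eqref{noise-close}, we may replace $\W_{L_n}$ by $\W_\infty$. By \eqref{strong} and uniform integrability, applying $U_y^{L_n}$ to the three averages gives sequences that converge weakly to $U_y\eta$, $U_yJ$ and $U_y\Sigma$. The It\^o integral is a bounded linear map, so it is weakly continuous. We obtain \eqref{triple} in the limit, and Lemma~\ref{lem-identity} gives
\begin{equation}\label{limit-energy}
 \E[(\eta-p)J]=4\theta\,\E\Sigma^2 .
\end{equation}

\medskip
\noindent\textit{Step 3. Strong convergence.}
Let $\zeta$ be the truncation of $\eta$ to $[-M,M]$. We expand
\[
 \cD(X,\zeta)=\cQ(X,p_n)+(p_n-\zeta)\Psi(X)-(X-\zeta)\Psi(\zeta)+8\theta_nG(X)G(\zeta)-4\theta_nH(\zeta).
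\]
Using \eqref{av-energy}, the weak limits and \eqref{limit-energy}, we get
\[
 \lim_n\big(\mathfrak h_n+\av{\cD(X,\zeta)}\big)
 =\E\big[(\eta-\zeta)(J-\Psi_\theta(\zeta))\big]-4\theta\,\E(\Sigma-G(\zeta))^2 .
\]
The right side is at most $\E[|\eta|(|J|+|\Psi_\theta(\eta)|)\mathbf 1_{|\eta|>M}]$, which tends to zero as $M\to\infty$. Hence $\mathfrak h_n\to0$.

Fix $M_0$ and $\delta>0$. On the set where $|X|,|\eta|\leq M_0$ and $|X-\eta|\geq\delta$, the quantity $\cD(X,\zeta)$ has a positive lower bound that is independent of $n$ and of $M\geq M_0$. So the measure of this set tends to zero. Uniform integrability now gives $\av{|X-\eta|}\to0$. By \eqref{elem}, it follows that $J=\Psi_\theta(\eta)$ and $\Sigma=G(\eta)$.

\medskip
\noindent\textit{Step 4. Uniqueness.}
Let $\eta$ and $\eta'$ be two limits obtained in this way, with the same $\theta$ and with means $p$ and $p'$. Equation \eqref{triple} is linear, so the difference of the two triples is stationary. Lemma~\ref{lem-identity} gives
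\begin{equation}\label{pair}
 \E\,\cD_\theta(\eta,\eta')=(p-p')\big(\E\Psi_\theta(\eta)-\E\Psi_\theta(\eta')\big).
\end{equation}
If $p=p'$, then $\eta=\eta'$. Hence the limit does not depend on the sequence or the subsequence.
\end{proof}

\subsection{The effective coefficients}

Define
\[
 \Phi_\theta(p):=\E\,\Psi_\theta(\eta_{\theta,p}),\qquad
 \sigma_\theta^2:=\E\,\big|P_{1/2}^\infty G(\eta_{\theta,0})\big|^2 .
\]

\begin{lemma}\label{lem-coeff}
The functions $\Phi_\theta$ and the constants $\sigma_\theta$ have the properties listed at the start of Theorem~\ref{thm-curves}.
\end{lemma}

\begin{proof}
A diagonal argument in Proposition~\ref{prop-stat} shows that $(\theta,p)\mapsto\eta_{\theta,p}$ is continuous in $L^1$. Hence $\Phi$ is continuous. It is odd by the symmetry $(u,W)\mapsto(-u,-W)$. The case $\theta=0$ is explicit, so let $\theta>0$.

Variables with different means are different, so \eqref{pair} shows that $\Phi_\theta$ is strictly increasing. By \eqref{limit-energy}, $\eta=\eta_{\theta,p}$ satisfies
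\[
 \E[\eta\Psi_\theta(\eta)]=p\,\Phi_\theta(p)+4\theta\,\E H(\eta).
\]
In particular $\eta_{\theta,0}$ is not almost surely zero, and $\sigma_\theta\geq\E G(\eta_{\theta,0})>1$.

For $p\geq1$, put $M=\E H(\eta)\geq p$. By \eqref{elem}, we have $b\Psi_\theta(b)\geq\theta H(b)\log H(b)-3H(b)$. Jensen's inequality then gives
\[
 M(\theta\log M-7)\leq p\,\Phi_\theta(p),\qquad0\leq\Phi_\theta(p)\leq2+\theta\log M .
\]
These inequalities imply $\Phi_\theta(p)\geq\theta\log p-7$. If $\theta\log M\leq16$, they give $\Phi_\theta(p)\leq18$. Otherwise they give $M\leq2p$, and so $\Phi_\theta(p)\leq3+\theta\log p$. This proves \eqref{growth}.
\end{proof}

\section{The ultraviolet limit for curves}\label{sec-lim}

Throughout this section $K\to\infty$ and $\theta_K\to\theta$. We write $\Psi$, $\cQ$ and $\cD$ for the functions with parameter $\theta_K$.

\subsection{Flat solutions on the macroscopic scale}

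Fix $p$. Let $px+w$ be the solution of \eqref{norm} that starts from $px$, and put
\[
 \eta^K=p+w_x,\qquad F=\Psi(\eta^K)-\Phi_\theta(p).
\]
For times $T_K$ bounded away from zero, we now write $\av{\cdot}=T_K^{-1}\int_0^{T_K}\E(\cdot)\,dt$.

\begin{lemma}\label{lem-flat}
\begin{enumerate}
\item[(a)] For every $T$, $\sup_{t\leq T}\E\|w(t)\|^2\to0$.
\item[(b)] For every $N$, $\av{\|\Pi_NF\|^2}\to0$.
\item[(c)] If $p=0$, then $\av{\osc w}\to0$ and $\av{|\|\Pi_KG(\eta^K)\|^2-\sigma_\theta^2|}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E\|w(t)\|^2=L^{-2}\E h(L^2t,0)^2\leq Ct$, by \eqref{energy} and \eqref{coercive}. Let $t_K\leq T$ be any sequence. Along a subsequence, either $L^2t_K\to\infty$ and \eqref{stat-conv} applies, or $t_K\to0$. This proves (a).

On fields of the form $x\mapsto U_{Lx}^LY$, the projection $\Pi_N$ acts as $P_{N/L}^L$ on $Y$. In particular $\Pi_K$ acts as $P_{1/2}^L$. Write $\eta=\eta_{\theta,p}$. By \eqref{stat-conv} with $S=L^2T_K$ and the exponential moment bound, $\Psi(X_s)\to\Psi_\theta(\eta)$ in $L^2$ on average over $s$. So (b) follows from the last limit in \eqref{strong}.

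Now let $p=0$. Choose a bounded variable $Y$ with mean zero that is close to $\eta$ in $L^1$. By \eqref{stat-conv}, the field $\eta^K$ is then close in mean to a time shift of $f(x)=U_{Lx}^LY$. Moreover
\[
 \sup_{0\leq x\leq1}\Big|\int_0^xf\Big|\leq\|\Pi_Nf\|+CN^{-1/2}\|f\|,
\]
and $\E\|\Pi_Nf\|^2\to0$ for each $N$. This gives the first limit in (c).

Finally, $\|\Pi_KG(\eta^K)\|^2$ is the spatial mean of the field generated by $|P_{1/2}^LG(X_s)|^2$. By \eqref{elem}, \eqref{strong} and \eqref{stat-conv}, this variable converges to $|P_{1/2}^\infty G(\eta)|^2$ in $L^1$, on average over $s$. The spatial mean is the operator $P_0^L$. It is a contraction on $L^1$ and converges to $\E$ strongly on $L^2$, hence also on $L^1$. This gives the second limit.
\end{proof}

\subsection{Comparison with flat solutions}

Let $u$ solve \eqref{norm} with datum $u_0\in H^1(\T)$, and put $\rho=u_x$. By \eqref{energy}, \eqref{elem} and \eqref{coercive},
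\begin{equation}\label{apriori}
 \sup_{t\leq T}\E\|u(t)\|^2+\E\int_0^T\!\!\int_\T\big(H(\rho)+|\Psi(\rho)|^4\big)\leq C_T .
\end{equation}
The fields $\eta^K$ and $F$ satisfy the same integral bounds as $\rho$ and $\Psi(\rho)$. Define
\[
 \cE(b,p):=(b-p)\big(\Psi(b)-\Phi_\theta(p)\big)-4\theta_KH(b).
\]

\begin{lemma}\label{lem-key}
For every $p\in\R$ and every smooth $\zeta\geq0$ on $[0,T]\times\T$,
\[
 \liminf_{K\to\infty}\ \inf_{t\leq T}\ \E\int_0^t\!\!\int_\T\zeta\,\cE(\rho,p)\geq0 .
\]
\end{lemma}

\begin{proof}
Let $w$, $\eta^K$ and $F$ be driven by the same noise as $u$. Then
\[
 0\leq\cD(\rho,\eta^K)=\cE(\rho,p)+\cE(\eta^K,p)-\mathcal X+pF+(\eta^K-p)\Phi_\theta(p),
\]
where
\[
 \mathcal X:=\rho F+(\eta^K-p)\Psi(\rho)-8\theta_KG(\rho)G(\eta^K).
\]
We show that, on the right side, every term except $\cE(\rho,p)$ contributes $o(1)$ after applying $\E\int_0^t\!\int\zeta$, uniformly in $t\leq T$.

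The last term has mean zero. The term $pF$ is handled by Lemma~\ref{lem-flat}(b) with $N=0$, since $\E F$ does not depend on $x$. By \eqref{energy}, $\E\,\cE(\eta^K,p)=-\frac12\frac d{dt}\E\|w\|^2$ for almost every $(t,x)$. So this term is handled by an integration by parts in time and Lemma~\ref{lem-flat}(a).

For $\mathcal X$, It\^o's product formula gives
\[
 \E\int_0^t\!\!\int_\T\zeta\mathcal X=-\E\int_\T\zeta uw\Big|_t
 +\E\int_0^t\!\!\int_\T\big[\zeta_tuw-\zeta_xw\Psi(\rho)-\zeta_xuF\big].
\]
The terms containing $w$ tend to zero by \eqref{apriori} and Lemma~\ref{lem-flat}(a). For the last one, put $f=\zeta_xu$. Then $\|f-\Pi_Nf\|\leq\min(\|f\|,CN^{-1/2}\|f_x\|_{L^1})$. Taking the geometric mean of these two bounds, we get
\[
 \Big|\int_\T fF\Big|\leq\|f\|\,\|\Pi_NF\|+CN^{-1/4}\|f_x\|_{L^1}^{1/2}\|f\|^{1/2}\|F\| .
\]
After integration over $\Omega\times(0,T)$, the first term tends to zero by Lemma~\ref{lem-flat}(b). The second is $O(N^{-1/4})$, by H\"older's inequality and \eqref{apriori}. Let $N\to\infty$.
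\end{proof}

\subsection{Proof of the main result for curves}

\begin{proof}[Proof of Theorem~\ref{thm-curves}]
The properties of the coefficients were proved in Lemma~\ref{lem-coeff}. We use the normalized equation \eqref{norm}, whose solution $u$ is related to that of \eqref{KO1} by $u^K(t)=u(c_Kt)$.

\medskip
\noindent\textit{Step 1. The limit equation.}
Let $V_0$ be smooth. Let $\widetilde\Phi$ be smooth, with $\widetilde\Phi'>0$ and $\|\widetilde\Phi-\Phi_\theta\|_\infty\leq\delta$. The equation $V_t=\partial_x\widetilde\Phi(V_x)$ has a global smooth solution with datum $V_0$. The $L^2$ and $L^\infty$ norms of $q:=V_x$ do not increase.

Let $V_0\to u_0$ in $H^1$ and $\delta\to0$. Minty's argument yields a weak solution $V^*\in L^\infty(0,T;H^1)\cap C([0,T];L^2)$ of $V^*_t=\partial_x\Phi_\theta(V^*_x)$ with datum $u_0$. Monotonicity shows that it is unique and that
\begin{equation}\label{V-close}
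 \sup_{t\leq T}\|V(t)-V^*(t)\|^2\leq\|V_0-u_0\|^2+C_{V_0}\delta .
\end{equation}

\medskip
\noindent\textit{Step 2. The case $c<\infty$.}
By It\^o's formula,
\[
 \tfrac12\E\|u(t)-V(t)\|^2=\tfrac12\|u_0-V_0\|^2
 -\E\int_0^t\!\!\int_\T\big[(\rho-q)(\Psi(\rho)-\widetilde\Phi(q))-4\theta_KH(\rho)\big].
\]
Choose a finite smooth partition of unity $(\zeta_i)$ on $[0,T]\times\T$, and constants $|p_i|\leq\|V_0'\|_\infty$, such that $|q-p_i|+|\widetilde\Phi(q)-\Phi_\theta(p_i)|\leq2\delta$ on the support of $\zeta_i$. The integrand above differs from $\sum_i\zeta_i\,\cE(\rho,p_i)$ by at most $C_{V_0}\delta\,H(\rho)$. Lemma~\ref{lem-key} and \eqref{apriori} give
\[
 \limsup_K\ \sup_{t\leq T}\E\|u(t)-V(t)\|^2\leq\|u_0-V_0\|^2+C_{V_0}\delta .
\]
Combine this with \eqref{V-close}, let $\delta\to0$, and then let $V_0\to u_0$. We obtain $\sup_{t\leq T}\E\|u-V^*\|^2\to0$ for every $T$. Since $c_K\to c$ and $V^*$ is continuous in $L^2$, statement (i) follows with $u^*(t)=V^*(ct)$.

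\medskip
\noindent\textit{Step 3. The case $c=\infty$.}
Take $T_K=c_KT\to\infty$, and let $w$ be the flat solution with $p=0$. By \eqref{energy} and \eqref{contraction},
\[
 \av{\textstyle\int_\T\cQ(\rho,0)}\leq\frac{\|u_0\|^2}{2T_K},\qquad
 \av{\textstyle\int_\T\cD(\rho,\eta^K)}\leq\frac{\|u_0\|^2}{2T_K}.
\]
The first bound also holds for $\eta^K$. We claim that
\begin{equation}\label{slopes}
 \av{\|\rho-\eta^K\|_{L^1}}\to0 .
\end{equation}
Suppose first that $\theta>0$. By \eqref{coercive}, both slopes are bounded on average in $L\log L$. The strict positivity of $\cD$ gives convergence in measure, and uniform integrability gives \eqref{slopes}. If $\theta=0$, then $\av{\int\rho\Psi(\rho)}\leq C\theta_K+o(1)\to0$. Hence $\rho\to0$ in $L^1$ on average. The same holds for $\eta^K$, which proves \eqref{slopes}.

Since $\osc u\leq\osc w+\|\rho-\eta^K\|_{L^1}$, Lemma~\ref{lem-flat}(c) gives the first assertion of (ii).

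In the original time variable, $\varepsilon_K^{-1/2}\int_\T(u^K-u_0)\,dx$ is a continuous martingale with quadratic variation $\int_0^t\|\Pi_KG(u_x^K)\|^2\,dt'$. By \eqref{elem} and \eqref{slopes}, $\av{\|G(\rho)-G(\eta^K)\|^2}\to0$. Lemma~\ref{lem-flat}(c) then shows that the quadratic variation converges to $\sigma_\theta^2t$ in $L^1$, uniformly on $[0,T]$. The functional central limit theorem for continuous martingales completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
With $\gamma_K=1$ we have $c_K=1+\lambda_K$ and $\theta_K=\lambda_K/(1+\lambda_K)$. Statements (ii) and (iii), and the sufficiency in (i), follow from Theorem~\ref{thm-curves} and \eqref{growth}.

For the necessity, suppose that $\lambda_K\to\lambda\in(0,\infty]$ along a subsequence. If $\lambda=\infty$, the limit is flat at positive times, whereas curve shortening flow from a nonconstant datum is not.

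If $\lambda<\infty$, suppose that the two flows agree for all smooth data. Letting $t\downarrow0$ shows that $c\,\Phi_\theta(u_0')-\arctan u_0'$ is constant in $x$ for every smooth $u_0$. Hence $c\,\Phi_\theta-\arctan$ is constant on $\R$. This contradicts \eqref{growth}.
\end{proof}

\end{document}
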